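\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\def\calD{\mathcal{D}}
\def\calH{\mathcal{H}}

\title{A Simple Cubic Algorithm for Maximum Independent Sets\\ of Disks in Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of disks in the plane is in \emph{convex position} if each of them touches the boundary of their convex hull. Tkachenko and Wang proved that a maximum-weight independent set in the intersection graph of $n$ such disks can be found in $O(n^3\log n)$ time. We give a short, self-contained proof of their theorem, which also lowers the running time to $O(n^3)$ and requires no general position assumption. The proof uses one geometric fact about four disks. The rest is a dynamic program over intervals that sees only the graph and an order of its vertices. As a consequence, the \emph{dispersion problem} for disks in convex position can be solved in $O(n^3\log n)$ time.
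\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\calD$ be a set of $n$ weighted disks in the plane. Its \emph{disk graph} $G(\calD)$ has one vertex per disk and one edge per intersecting pair. An \emph{independent set} of $G(\calD)$ is thus a family of pairwise disjoint disks, and the \emph{maximum-weight independent set problem} is to find the heaviest such family.

The problem is NP-hard already for unit weights and equal radii~\cite{CCJ90}, so exact polynomial-time algorithms are sought for restricted inputs. One natural restriction is \emph{convex position}: every disk touches the boundary of the convex hull of $\calD$. For this setting, with arbitrary radii, Tkachenko and Wang~\cite{TW26} gave an $O(n^3\log n)$-time algorithm.

Their proof, the only one we know of, is a dynamic program over triples of disks, analyzed through additively weighted Voronoi diagrams. It requires each disk to contribute a single arc to the hull, both in the input and in the solution. Two reductions that insert auxiliary points remove this requirement, and a monotonicity argument brings the time down from $O(n^4)$.

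\subsection{Our result}

We solve the same problem in $O(n^3)$ time and $O(n^2)$ space (Theorem~\ref{thm:main}), treating all inputs in convex position at once. The proof uses no Voronoi diagrams, auxiliary points, or perturbations.

List the disks in the order in which they touch the hull. Roughly, a disk $D$ \emph{screens} a disjoint disk $D'$ if every disk that lies beyond $D$ in the list and meets $D'$ also meets $D$. The proof has three steps.
\begin{enumerate}
\item Of any two disjoint disks, one screens the other (Lemma~\ref{lem:pair}). This is the only geometric step.
\item Hence every nonempty independent set has a member that screens all the others (Lemma~\ref{lem:pivot}).
\item Splitting at that member gives a recurrence with one subproblem per pair of disks (Lemma~\ref{lem:relation}).
\end{enumerate}
These steps and the algorithm are in Section~\ref{sec:mwis}. In Section~\ref{sec:dispersion}, we apply the algorithm to the dispersion problem and obtain $O(n^3\log n)$ time, compared with $O(n^3\log^2 n)$ in~\cite{TW26}.

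\subsection{Related work}

For equal radii in convex position, polynomial-time algorithms were given in~\cite{SBM23,TW25}. Our recurrence has the same divide-at-a-disk form as those of~\cite{TW25,TW26}. There, the dividing disk is the apex of a Delaunay triangle, and a third index records the adjacent triangle. Choosing the dividing disk by screening makes that index unnecessary. Ordering the disks by one hull point each is also done in~\cite{TW26b}, which finds independent sets of size three in $O(n\log^2 n)$ time.

Lemma~\ref{lem:pair} says that our vertex order avoids a four-vertex pattern that has been studied before. Feuilloley and Habib~\cite{FH21} call it $P_{abc}$ and show that convex polygons grounded on a line avoid it. The complements of the ordered graphs that avoid it are the semi-comparability graphs of Pach and Tomon~\cite{PT20}. Our disks are grounded on a closed curve, so a separate argument is needed. Its last step is a straight-line version of a standard crossing lemma for pseudo-disks~\cite{BPR13}.

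Dynamic programs of a similar form compute maximum-weight independent sets in max point-tolerance graphs~\cite{CCF17}, which avoid the pattern as well, and in outerstring graphs~\cite{KMPV17}. The latter algorithm takes time cubic in the number of segments of a polygonal representation, which is not available for disks. The problem has also been studied for ordered graphs with forbidden induced subgraphs~\cite{BPR26}. None of the results mentioned here is used in our proofs.

\section{Preliminaries}
\label{sec:pre}

Let $\calD=\{D_1,\ldots,D_n\}$ be in convex position. The closed disk $D_i$ has center $p_i$, radius $r_i\ge 0$, and a real weight $W_i$. We write $\calH$ for the convex hull of the disks, $\partial\calH$ for its boundary, $\overline{pq}$ for the segment between two points, and $|pq|$ for its length. As usual, arithmetic operations and square roots take constant time.

If all radii are zero, it is optimal to take a heaviest point at each location, provided its weight is positive. We therefore assume that some disk has positive radius. Its center $o$ is an interior point of $\calH$.

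\paragraph{The order.}
For each disk $D_i$, fix any point $q_i\in D_i\cap\partial\calH$. As $q_i$ lies on $\partial\calH$, it is interior to no disk of $\calD$. Number the disks by the polar angle of $q_i$ around $o$, taken in $[0,2\pi)$. Two angles are equal only if the two points coincide, and such ties are broken arbitrarily.

From now on we identify a disk with its index. Let $N(i)$ be the set of indices $h\ne i$ with $D_h\cap D_i\neq\emptyset$, and let $W(S)$ be the total weight of a set $S$ of indices. We add two dummy indices $0$ and $n+1$, which have no neighbors.

\paragraph{Screening.}
For distinct indices $i$ and $j$, we say that $j$ \emph{screens} $i$ if
\[
i<j \ \text{ and }\ N(i)\cap[j,n]\subseteq N(j),
\qquad\text{or}\qquad
j<i \ \text{ and }\ N(i)\cap[1,j]\subseteq N(j).
\]
The dummy indices screen every disk. Also, since $j\notin N(j)$, an index is never adjacent to an index that it screens.

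\begin{observation}
\label{obs:trans}
Let $j$ lie strictly between $i$ and $k$. If $k$ screens $j$ and $j$ screens $i$, then $k$ screens $i$.
\end{observation}
\begin{proof}
If $i<j<k$, then $N(i)\cap[k,n]\subseteq N(j)\cap[k,n]\subseteq N(k)$. The case $k<j<i$ is symmetric.
\end{proof}

Finally, we use a standard consequence of the Jordan curve theorem: two paths in $\calH$ must meet if their endpoints are four distinct points that alternate along $\partial\calH$.

\section{The independent set problem}
\label{sec:mwis}

The following lemma contains all the geometry needed for correctness.

\begin{lemma}
\label{lem:pair}
If $D_b$ and $D_c$ are disjoint, then $b$ screens $c$ or $c$ screens $b$.
\end{lemma}
\begin{proof}
Suppose that $b<c$ and neither screens the other. Then there are an index $a\le b$ in $N(c)\setminus N(b)$ and an index $d\ge c$ in $N(b)\setminus N(c)$. Since $b$ and $c$ are not adjacent, $a\ne b$ and $d\neq c$. Thus $a<b<c<d$ and
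\begin{equation}
\label{eq:pattern}
D_a\cap D_c\ne\emptyset,\qquad D_b\cap D_d\neq\emptyset,\qquad
D_a\cap D_b=D_b\cap D_c=D_c\cap D_d=\emptyset .
\end{equation}
In particular $q_a\ne q_b$, $q_b\neq q_c$, and $q_c\ne q_d$. So the polar angles of $q_a,q_b,q_c,q_d$ strictly increase, and these are four distinct points in this order along $\partial\calH$.

Pick $x\in D_a\cap D_c$ and $y\in D_b\cap D_d$. The paths $\overline{q_ax}\cup\overline{xq_c}$ and $\overline{q_by}\cup\overline{yq_d}$ lie in $\calH$ and have alternating endpoints, so they meet. Their four segments lie in $D_a$, $D_c$, $D_b$, and $D_d$, respectively. By~\eqref{eq:pattern}, the only possibility is that $\overline{q_ax}$ meets $\overline{yq_d}$, say at $z$.

Consider the function
\[
g(v)=\bigl(|vp_a|^2-r_a^2\bigr)-\bigl(|vp_d|^2-r_d^2\bigr),
\]
which is affine in $v$. The point $x$ lies in $D_a$, and it lies outside $D_d$ because it is in $D_c$. Hence $g(x)<0$. The point $q_a$ lies in $D_a$ and is not interior to $D_d$, so $g(q_a)\le 0$. Therefore $g\le 0$ on $\overline{q_ax}$, with equality possible only at $q_a$. Symmetrically, $g\ge 0$ on $\overline{yq_d}$, with equality possible only at $q_d$. It follows that $g(z)=0$ and $q_a=z=q_d$, a contradiction.
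\end{proof}

We state the recurrence in Section~\ref{sec:description}, prove it in Section~\ref{sec:correct}, and bound the time to evaluate it in Section~\ref{sec:impl}.

\subsection{Algorithm description}
\label{sec:description}

For $0\le i<j\le n+1$, let
\[
P(i,j)=\{\,l : i<l<j, \text{ and both $i$ and $j$ screen $l$}\,\}.
\]

\paragraph{Subproblems.}
Let $f(i,j)$ be the maximum weight of an independent subset of $P(i,j)$, where the empty set is allowed. Since $P(0,n+1)$ contains every disk, the value we want is $f(0,n+1)$.

\begin{lemma}
\label{lem:relation}
For all $0\le i<j\le n+1$,
\begin{equation}
\label{eq:rec}
f(i,j)=\max\Bigl(\{0\}\cup\bigl\{f(i,l)+W_l+f(l,j) : l\in P(i,j)\bigr\}\Bigr).
\end{equation}
\end{lemma}

\subsection{Algorithm correctness: Proving Lemma~\ref{lem:relation}}
\label{sec:correct}

The forward direction splits an optimal set and shows ``$\le$'' in~\eqref{eq:rec}. The backward direction joins two optimal sets and shows ``$\ge$''.

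\subsubsection{The forward direction}

The next lemma supplies the disk at which to split.

\begin{lemma}
\label{lem:pivot}
Every nonempty independent set $S$ has a member that screens all other members of $S$.
\end{lemma}
\begin{proof}
Let $l$ be the largest member of $S$ that screens all smaller members. It exists because $\min S$ has this property. Suppose that $l$ fails to screen some larger member of $S$, and let $c$ be the smallest such member. We show that $c$ screens every $b\in S$ with $b<c$, which contradicts the choice of $l$.
\begin{itemize}
\item If $b=l$, then $b$ does not screen $c$, so $c$ screens $b$ by Lemma~\ref{lem:pair}.
\item If $b<l$, then $c$ screens $l$ and $l$ screens $b$, so $c$ screens $b$ by Observation~\ref{obs:trans}.
\item If $l<b<c$, then $l$ screens $b$ by the choice of $c$. Hence $b$ does not screen $c$, for otherwise $l$ would screen $c$ by Observation~\ref{obs:trans}. So $c$ screens $b$ by Lemma~\ref{lem:pair}.\qedhere
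\end{itemize}
\end{proof}

Let $S\subseteq P(i,j)$ be an independent set of weight $f(i,j)$. If $S$ is empty, then $f(i,j)=0$. Otherwise, let $l\in S$ be given by Lemma~\ref{lem:pivot}. The members of $S$ smaller than $l$ are screened by $i$ and by $l$, so they form an independent subset of $P(i,l)$. Likewise, those larger than $l$ form an independent subset of $P(l,j)$. Thus $f(i,j)\le f(i,l)+W_l+f(l,j)$, with $l\in P(i,j)$.

\subsubsection{The backward direction}

The empty set gives $f(i,j)\ge 0$. Let $l\in P(i,j)$, and let $S_1\subseteq P(i,l)$ and $S_2\subseteq P(l,j)$ be independent sets of weights $f(i,l)$ and $f(l,j)$. Put $S=S_1\cup\{l\}\cup S_2$, which is a disjoint union.

First, $S\subseteq P(i,j)$. Indeed, each $h\in S_1$ is screened by $i$ and by $l$. Since $j$ screens $l$, Observation~\ref{obs:trans} shows that $j$ screens $h$ too. The argument for $S_2$ is symmetric.

Second, $S$ is independent. The index $l$ screens every member of $S_1\cup S_2$, so it is adjacent to none of them. If some $h\in S_1$ were adjacent to some $k\in S_2$, then $k\in N(h)\cap[l,n]\subseteq N(l)$, which we have just excluded.

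Hence $f(i,j)\ge W(S)=f(i,l)+W_l+f(l,j)$, and Lemma~\ref{lem:relation} is proved.\qed

\subsection{Algorithm implementation}
\label{sec:impl}

\paragraph{Computing the order.}
For a unit vector $u$, the point $p_i+r_iu$ is extreme in $\calH$ in direction $u$ if and only if
\begin{equation}
\label{eq:support}
\langle p_i-p_h,u\rangle\ge r_h-r_i\qquad\text{for all } 1\le h\le n.
\end{equation}
Such a $u$ exists: take the outer normal of a line supporting $\calH$ at a point of $D_i\cap\partial\calH$. Each inequality in~\eqref{eq:support} confines $u$ to a closed arc of the unit circle, possibly a single point or the whole circle. So either every $u$ is a solution, or an endpoint of one of these arcs is. We test one arbitrary unit vector and the at most $2n$ endpoints, each in $O(n)$ time, and set $q_i=p_i+r_iu$ for a solution $u$. Doing this for all $i$ and sorting the points around $o$ takes $O(n^3)$ time.

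\paragraph{Evaluating the recurrence.}
We build the adjacency matrix of $G(\calD)$ and then record, for each ordered pair of indices, whether the first screens the second. This takes $O(n)$ time per pair, after which membership in any $P(i,j)$ can be tested in constant time. We then compute the $O(n^2)$ values $f(i,j)$ by~\eqref{eq:rec} in increasing order of $j-i$, in $O(n)$ time each. An optimal set is recovered by following the maximizing choices from $f(0,n+1)$. We have proved the following.

\begin{theorem}
\label{thm:main}
For any $n$ weighted disks in convex position in the plane, a maximum-weight independent set can be found in $O(n^3)$ time and $O(n^2)$ space.
\end{theorem}

\paragraph{Remark.}
The same algorithm works for any graph given with a vertex order in which the adjacency pattern~\eqref{eq:pattern} does not occur. One example is a set of disks of arbitrary radii whose \emph{centers} are the vertices of a convex polygon, numbered along that polygon. If $a<b<c<d$, $D_a$ meets $D_c$, and $D_b$ meets $D_d$, then the triangle inequality at the crossing of the diagonals (used similarly in~\cite{TW26b}) gives
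\[
|p_ap_b|+|p_cp_d|\le|p_ap_c|+|p_bp_d|\le r_a+r_b+r_c+r_d.
\]
So $D_a$ meets $D_b$ or $D_c$ meets $D_d$, and~\eqref{eq:pattern} fails.

\section{The dispersion problem}
\label{sec:dispersion}

The \emph{distance} between $D_i$ and $D_j$ is $\max\{0,|p_ip_j|-r_i-r_j\}$. Given $2\le k\le n$, the dispersion problem is to choose $k$ disks whose smallest pairwise distance is as large as possible. We use the reduction of~\cite{TW26}, with Theorem~\ref{thm:main} as the decision procedure.

\begin{theorem}
The dispersion problem for $n$ disks in convex position can be solved in $O(n^3\log n)$ time.
\end{theorem}
\begin{proof}
The optimal value $r^*$ belongs to the set $R$ of the $O(n^2)$ pairwise distances. Given $r\in R$, increase every radius by $r/2$. This leaves~\eqref{eq:support} unchanged, so the enlarged disks are in convex position. Two of them are disjoint exactly when the original disks are at distance greater than $r$. Hence Theorem~\ref{thm:main} with unit weights decides whether $r<r^*$, and if so, it provides $k$ disks with all pairwise distances greater than $r$.

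Binary search in $R$ now finds $r^*$ with $O(\log n)$ such tests. If $r^*=\min R$, any $k$ disks are optimal. Otherwise, the test at the predecessor of $r^*$ in $R$ provides $k$ disks with all pairwise distances at least $r^*$.
\end{proof}

\end{document}
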